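# The escape probability of reflected Brownian motion in a quadrant: a short proof by direct verification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ernst, Franceschi and Huang computed the Laplace transform of the probability that an obliquely reflected Brownian motion in a quadrant never hits the corner. They did so by solving a Carleman boundary value problem. We give a shorter, self-contained proof. We write the probability itself as one integral of exponentials and check it with Itô's formula. Their theorem is then Cauchy's formula for a logarithm. No regularity theory, index computation or Riemann–Hilbert theory is needed.

## 1. Introduction

### 1.1 The model

Let $W$ be a planar Brownian motion with unit variances and correlation $\rho\in(-1,1)$. Assume
$$\mu_1,\mu_2>0,\qquad r_1,r_2>0,\qquad r_1r_2\ge1 .$$
The reflected Brownian motion $Z$ in $Q=[0,\infty)^2$, stopped at its first visit $T$ to the origin, satisfies for $t\le T$
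$$Z_1=u+W_1+\mu_1t+l_1-r_2l_2,\qquad Z_2=v+W_2+\mu_2t-r_1l_1+l_2 .$$
Here $l_j$ is continuous, nondecreasing, starts at $0$, and increases only when $Z_j=0$. See [TW] for the construction. Put
$$g(u,v)=\mathbb P_{(u,v)}[T=\infty],\qquad \psi_1(x)=\int_0^\infty e^{-xu}g(u,0)\,du .$$

The usual angles $\beta,\delta,\epsilon\in(0,\pi)$ and $\theta\in(0,\beta)$, and the speed $m>0$, are defined by
$$\rho=-\cos\beta,\quad r_1=\frac{\sin(\epsilon-\beta)}{\sin\epsilon},\quad r_2=\frac{\sin(\delta-\beta)}{\sin\delta},\quad \mu_1=m\sin(\beta-\theta),\quad \mu_2=m\sin\theta .$$
Set $c=m/\sin\beta$, $\lambda=\delta+\epsilon-\pi$ and $\alpha=\lambda/\beta$. Since $(r_1r_2-1)\sin\delta\sin\epsilon=\sin\beta\sin(\lambda-\beta)$, our assumptions give $\delta,\epsilon>\beta$ and $\beta\le\lambda<\pi$. Also $\alpha=1$ exactly when $r_1r_2=1$.

### 1.2 The theorem

Let
$$K=\tfrac12(x^2+y^2)+\rho xy+\mu_1x+\mu_2y,$$
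$$k_1=\tfrac12(r_2x+y)+\rho x+\mu_2,\qquad k_2=\tfrac12(x+r_1y)+\rho y+\mu_1 .$$
Let $x^-<x^+$ be the extreme abscissas of the ellipse $K=0$, and $y^+$ its largest ordinate. The complex numbers $t$ for which $K(t,\cdot)$ has a root $Y(t)\in[y^+,\infty)$ form a branch $\mathcal H$ of a hyperbola (a line if $\rho=0$). Let $\mathcal H^+$ be its upper half, oriented from its real point to infinity. Let $\mathcal G$ be the domain bounded by $\mathcal H$ that contains $x^+$. Define
$$G(t)=\frac{k_1}{k_2}(t,Y(t))\,\frac{k_2}{k_1}(\bar t,Y(t)),\qquad w(x)=\cos\Big(\frac\pi\beta\arccos\frac{2x-x^+-x^-}{x^+-x^-}\Big),$$
$$x_1=-\frac{2(\mu_1+r_2\mu_2)}{1+r_2^2+2\rho r_2},\qquad \chi=\begin{cases}-1&\text{if }2\delta-\theta+\beta>2\pi,\\ 0&\text{otherwise.}\end{cases}$$
As in [EFH], put $d=\pi$ if $2\delta-\theta+\beta=2\pi$, and $d=0$ otherwise. By $\log G$ we mean the continuous logarithm on $\mathcal H^+$ that tends to $id$ at the real point.

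**Theorem 1** ([EFH, Theorem 30]). *The function $\psi_1$ continues meromorphically to $\mathcal G$, where*
$$\psi_1(x)=\frac{w'(0)}{w(x)-w(0)}\left(\frac{w(0)-w(x_1)}{w(x)-w(x_1)}\right)^{-\chi}\exp\left(\frac1{2\pi i}\int_{\mathcal H^+}\log G(t)\left[\frac{w'(t)}{w(t)-w(x)}-\frac{w'(t)}{w(t)-w(0)}\right]dt\right).$$

### 1.3 Previous work

As far as I know, the original proof is the only one covering all parameters. It has five stages:

1. Pathwise estimates give the limits of $g$ at $0$ and at infinity.
2. Andres' pathwise differentiability theorem [An] gives the regularity of $g$ and its boundary conditions.
3. A kernel functional equation is derived, continued analytically, and turned into a Carleman problem on $\mathcal H$.
4. The index of that problem is computed, in four lemmas and six cases.
5. The theory of Riemann boundary value problems gives the solution.

The recent survey [Fr] also obtains general integral formulas through Carleman problems. Simpler formulas are known for special parameters. The case $\alpha=1$ is in [EFH]. Flin and Franceschi [FF] found $g$ for $\alpha\in\mathbb N$. They also found $\psi_1$ for $\alpha\in\mathbb Z+\frac\pi\beta\mathbb Z$, starting from the Carleman problem and the asymptotics in [EFH]. For $r_1r_2>1$, Harrison's duality [Ha] relates $g$ to a stationary distribution, whose general formula [FR] again comes from a Carleman problem.

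### 1.4 What is new

We avoid these five stages by constructing $g$. Put
$$\xi(s)=c\,(\cos s-\cos\theta),\qquad \eta(s)=c\,\big(\cos(s-\beta)-\cos(\theta-\beta)\big),$$
$$A(s)=\sin\Big(\delta+\frac{s-\theta}2\Big),\qquad B(s)=\sin\Big(\epsilon-\frac{s-\theta}2\Big),$$
and
$$E(z)=\exp\int_0^\infty\frac{(\cosh zt-1)\sinh\lambda t}{t\,\sinh\beta t\,\sinh\pi t}\,dt,\qquad |\Re z|<\beta+\pi-\lambda. \tag{1}$$
Lemma 3 continues $E$ meromorphically to $\mathbb C$. Let
$$P(s)=E(s+\theta+\epsilon-\delta-\beta),\qquad N(s)=A(s)P(s)P(-s),\qquad M(s)=\frac{N(s)}{2N(\theta)\sin\frac{s-\theta}2}.$$
For real $a<b$, let $U(a,b)$ be the polygonal path
$$b+i\infty\ \to\ b+i\ \to\ a+i\ \to\ a+i\infty .$$
Let $\mathcal C(a,b)$ consist of $U(a,b)$ and its image under $s\mapsto a+b-s$.

**Theorem 2.** *For all $(u,v)\in Q$,*
$$g(u,v)=\frac1{2\pi i}\int_{\mathcal C(\beta/2-\pi,\;\beta/2+\pi)}e^{u\xi(s)+v\eta(s)}M(s)\,ds. \tag{2}$$
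*Moreover, $\psi_1$ continues meromorphically to $\mathbb C\setminus(-\infty,x^-]$, and*
$$\psi_1(\xi(s))=\frac{P(s)P(-s)}{P(\theta)P(-\theta)\,\xi(s)},\qquad|\Re s|<\pi. \tag{3}$$

I have not found (2) or (3) in the literature. Sections 2–4 prove Theorem 2, and Section 5 deduces Theorem 1. Section 6 recovers the other theorems of [EFH] in a few lines each. The main proof uses only Itô's formula, martingale convergence, elementary complex analysis and one classical integral.

Several ideas are borrowed. The form of (2), with a density solving a difference equation, is the Sommerfeld–Malyuzhinets method of wedge diffraction [Ma, NAA]. The function $E$ is essentially a ratio of double sine functions (see [Ru]); we prove what we need about it. The parametrisation $(\xi,\eta)$ is a trigonometric form of the one in [FK], and factorisations like (5) below appear in [FF]. The martingale argument is standard. Both it and the combination $r_1Z_1+Z_2$ also occur in [EFH].

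## 2. The density $M$

Completing squares gives
$$2K=(x\sin\beta+m\cos\theta)^2+(y-x\cos\beta+m\sin\theta)^2-m^2 .$$
The two brackets equal $m\cos s$ and $m\sin s$ exactly when $(x,y)=(\xi(s),\eta(s))$. So $(\xi,\eta)$ parametrises the complex curve $K=0$.

Write $\kappa_j(s)=k_j(\xi(s),\eta(s))$. From $\eta=\xi\cos\beta+m(\sin s-\sin\theta)$ and $r_2=\cos\beta-\sin\beta\cot\delta$ we get
$$\kappa_1(s)=\frac m2\big[\sin s+\sin\theta-(\cos s-\cos\theta)\cot\delta\big]=\frac{m\,A(s)}{\sin\delta}\,\sin\frac{s+\theta}2 . \tag{4}$$
This gives the first identity in each line below:
$$\frac{\kappa_1(s)}{\xi(s)}=-\frac{A(s)\sin\beta}{2A(\theta)\sin\frac{s-\theta}2},\qquad \frac{\kappa_2(s)}{\eta(s)}=\frac{B(s)\sin\beta}{2B(\theta)\sin\frac{s-\theta}2}, \tag{5}$$
$$\eta(s)-r_2\xi(s)=-2\kappa_1(-s),\qquad \xi(s)-r_1\eta(s)=-2\kappa_2(2\beta-s). \tag{6}$$
The second identities follow by exchanging the two coordinates, which replaces $(s,\theta,\delta)$ by $(\beta-s,\beta-\theta,\epsilon)$.

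**Lemma 3.** *$E$ extends to an even meromorphic function on $\mathbb C$, real on $\mathbb R$, whose zeros and poles are all real. For some $C_0>0$, we have $E(z)\sim C_0e^{i\alpha z/2}$ as $\Im z\to+\infty$, uniformly for bounded $\Re z$.*

*Proof.* For $|\Re a|<\pi$ one has $\int_0^\infty\frac{\sinh at}{\sinh\pi t}dt=\frac12\tan\frac a2$ [GR, 3.511.2]. Integrating in $a$ gives $\int_0^\infty\frac{\cosh at-1}{t\sinh\pi t}dt=-\log\cos\frac a2$. Hence, for $|\Re z|<\pi-\lambda$,
$$\frac{E(z+\beta)}{E(z-\beta)}=\exp\int_0^\infty\frac{\cosh((z+\lambda)t)-\cosh((z-\lambda)t)}{t\sinh\pi t}\,dt=\frac{\cos\frac{z-\lambda}2}{\cos\frac{z+\lambda}2}. \tag{7}$$
The strip in (1) is wider than $2\beta$. So (7) continues $E$ to $\mathbb C$, and it creates only real zeros and poles.

The odd function $q(t)=\sinh\lambda t/(\sinh\beta t\,\sinh\pi t)$ has one pole in $|\Im t|\le\frac12$. It is simple, lies at $0$, and has residue $\alpha/\pi$. So, uniformly for $|\Re z|\le\beta$,
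$$\frac{E'(z)}{E(z)}=\frac12\,\mathrm{p.v.}\!\int_{\mathbb R}e^{zt}q(t)\,dt=\frac{i\alpha}2+\frac12\int_{\mathbb R+i/2}e^{zt}q(t)\,dt=\frac{i\alpha}2+O(e^{-\Im z/2}).$$
Integration gives the asymptotics for $|\Re z|\le\beta$, with $C_0>0$ because $E>0$ on $i\mathbb R$. They extend to every vertical strip because the right side of (7) tends to $e^{i\lambda}=e^{i\alpha\beta}$. ∎

Taking $z=\theta+\epsilon-\delta-s$ in (7) gives
$$A(s)P(-s)=B(s)P(2\beta-s). \tag{8}$$
Since $|\epsilon-\delta|<\pi-\lambda$, formula (1) shows that
$$P\text{ is finite and positive on }I:=[-\theta,\,2\beta-\theta]. \tag{9}$$
Define
$$\Psi_1(s)=\frac{P(s)P(-s)}{P(\theta)P(-\theta)\,\xi(s)},\qquad \Psi_2(s)=\frac{P(s)P(2\beta-s)}{P(\theta)P(2\beta-\theta)\,\eta(s)} .$$
The functions $\xi,\Psi_1$ are even, and $\eta,\Psi_2$ are invariant under $s\mapsto2\beta-s$. By (5) and (8),
$$M\sin\beta=-\kappa_1\Psi_1=\kappa_2\Psi_2 . \tag{10}$$

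By Lemma 3, $M$ is real on $\mathbb R$ and has only real poles. Also, for some $C_1>0$,
$$M(s)\sim C_1e^{i(\alpha s-\delta)}\quad\text{as }\Im s\to+\infty,\text{ uniformly for bounded }\Re s. \tag{11}$$
By (9), $N$ has no pole in $[-\theta,\theta]$. It has none in $[\theta,2\beta-\theta]$ either, because $N(s)=B(s)P(s)P(2\beta-s)$. Thus
$$\text{the only pole of }M\text{ in }I\text{ is }\theta;\text{ it is simple, with residue }1. \tag{12}$$

## 3. Proof of (2)

Let $h(u,v)$ be the right side of (2). The generator of $Z$ in the interior is $K(\partial_u,\partial_v)$.

**Lemma 4.** *The function $h$ is real, continuous on $Q$, and smooth on a neighbourhood of $Q\setminus\{0\}$. It satisfies:*

* *(a) $K(\partial_u,\partial_v)h=0$ on $Q\setminus\{0\}$;*
* *(b) $(\partial_v-r_2\partial_u)h(u,0)=0$ and $(\partial_u-r_1\partial_v)h(0,v)=0$ for $u,v>0$;*
* *(c) $h(0,0)=0$;*
* *(d) $h\to1$ at infinity in $Q$.*

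*Proof.* Write $c(u+ve^{i\beta})=Re^{i\varphi}$, so that $Q$ corresponds to $R\ge0$, $0\le\varphi\le\beta$. Then
$$e_s:=e^{u\xi(s)+v\eta(s)}=e^{R[\cos(s-\varphi)-\cos(\theta-\varphi)]},\qquad |e_{\sigma+i\tau}|=e^{R[\cos(\sigma-\varphi)\cosh\tau-\cos(\theta-\varphi)]}. \tag{13}$$
Call $(a,b)$ *admissible* if $\varphi-a$ and $b-\varphi$ lie in $(\frac\pi2,\frac{3\pi}2)$. The pair in (2) is admissible for all $\varphi$ in a neighbourhood of $[0,\beta]$. By (11), (13) and Cauchy's theorem, it may be replaced by any admissible pair. The lower half of $\mathcal C(a,b)$ is the conjugate of $U(a,b)$ run backwards, so
$$h=\frac1\pi\,\Im\int_{U(a,b)}e_sM(s)\,ds. \tag{14}$$
In particular $h$ is real. Since $M$ is integrable on the contour, $h$ is continuous on $Q$ by dominated convergence. For $R>0$ the integrand decays doubly exponentially, so we may differentiate under the integral sign.

(a) This holds because $K(\xi,\eta)=0$.

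(b) For $v=0$, use $\mathcal C(-\pi,\pi)$. This oriented contour is invariant under $s\mapsto-s$, so even functions integrate to zero over it. By (6) and (10), the integrand of $(\partial_v-r_2\partial_u)h$ is a constant times
$$e^{u\xi(s)}\kappa_1(s)\kappa_1(-s)\Psi_1(s),$$
which is even. For $u=0$, use $\mathcal C(\beta-\pi,\beta+\pi)$. The integrand is now a constant times $e^{v\eta(s)}\kappa_2(s)\kappa_2(2\beta-s)\Psi_2(s)$, which is invariant under $s\mapsto2\beta-s$.

(c) Take $R=0$ in (14) and push $U(a,b)$ up to $i\infty$, using (11).

(d) By compactness it suffices to fix $\varphi_0\in[0,\beta]$ and prove convergence uniformly for $\varphi$ near $\varphi_0$. Choose $\ell$ with $\max(\beta,\frac\pi2)<\ell<\pi$ such that $a=\varphi_0-\ell$ and $b=\varphi_0+\ell$ are not poles of $M$. We apply the residue theorem to the rectangle with corners $a\pm i$, $b\pm i$. By (12) and $e_\theta=1$,
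$$h=1+\sum_{p}\operatorname*{Res}_{s=p}\,e_sM(s)+\frac1{2\pi i}\Big(\int_{a-i\infty}^{a+i\infty}-\int_{b-i\infty}^{b+i\infty}\Big)e_sM(s)\,ds,$$
where $p$ runs over the finitely many poles in $(a,b)\setminus\{\theta\}$.

The closed interval with centre $\varphi_0$ and endpoints $\theta$, $2\varphi_0-\theta$ lies in $I$. So by (12), every such $p$ satisfies $|\theta-\varphi_0|<|p-\varphi_0|<\pi$. The same holds for $p=a$ and $p=b$. Hence there is $\gamma>0$ such that, at all these points and for all $\varphi$ near $\varphi_0$,
$$\cos(p-\varphi)-\cos(\theta-\varphi)\le-\gamma .$$
By (13), each residue is at most a polynomial in $R$ times $e^{-\gamma R}$. On the two lines $\cos(\sigma-\varphi)<0$, so $|e_s|\le e^{-\gamma R}$ there, and $M$ is integrable. Thus $h\to1$. ∎

**Lemma 5.** *Any function $h$ with the properties listed in Lemma 4 equals $g$.*

*Proof.* The function $h$ is bounded. Apply Itô's formula until $|Z|\le1/n$. The $dt$ term vanishes by (a), and the $dl_j$ terms vanish by (b). Letting $n\to\infty$ shows that $h(Z(t\wedge T))$ is a bounded martingale, so it converges almost surely. On $\{T<\infty\}$ its limit is $0$, by (c).

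Let $V=r_1Z_1+Z_2\ge0$ and $D(t)=r_1W_1(t)+W_2(t)+(r_1\mu_1+\mu_2)t$. On $\{T=\infty\}$ we have $V=V(0)+D-(r_1r_2-1)l_2$, and therefore
$$V(n)\ \ge\ V(n)-V(n+1)\ \ge\ D(n)-D(n+1),\qquad n=0,1,2,\dots \tag{15}$$
The right sides are i.i.d. nondegenerate Gaussian variables, so they are almost surely unbounded above. Hence $Z$ is unbounded on $\{T=\infty\}$, and by (d) the martingale's limit there is $1$. Taking expectations gives $h(u,v)=\mathbb P_{(u,v)}[T=\infty]$. ∎

This proves (2).

## 4. Proof of (3)

The map $\xi$ sends the strip $|\Re s|<\pi$ onto $\mathbb C\setminus(-\infty,x^-]$, identifying only $s$ with $-s$. Since $\Psi_1$ is even, $\Psi_1=\psi\circ\xi$ for a function $\psi$ meromorphic on this slit plane. By (9) and Lemma 3, $\psi$ is holomorphic off $(-\infty,0]$, and $\psi(\zeta)=O(|\zeta|^{-1-\alpha})$ at infinity.

By (4), $\kappa_1(s)-\kappa_1(-s)=m\sin s$. So (10) gives $M(s)-M(-s)=\xi'(s)\Psi_1(s)$. Take $v=0$ and fold the lower half of $\mathcal C(-\frac{3\pi}4,\frac{3\pi}4)$ onto its upper half $U$:
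$$g(u,0)=\frac1{2\pi i}\int_Ue^{u\xi(s)}\big(M(s)-M(-s)\big)\,ds=\frac1{2\pi i}\int_{\xi(U)}e^{u\zeta}\psi(\zeta)\,d\zeta .$$
The path $\xi(U)$ runs counterclockwise around $(-\infty,x^+]$, and its real part is bounded above. For large real $x$, apply Fubini's theorem and close the path to the right:
$$\psi_1(x)=\frac1{2\pi i}\int_{\xi(U)}\frac{\psi(\zeta)}{x-\zeta}\,d\zeta=\psi(x).$$
This proves (3), and with it Theorem 2. ∎

## 5. Proof of Theorem 1

**Geometry.** We have $x^\pm=c(\pm1-\cos\theta)$, and $\eta(s)\in[y^+,\infty)$ exactly when $\Re s\equiv\beta \pmod{2\pi}$. Hence
$$\mathcal H^+=\{\xi(\beta-i\tau):\tau>0\},\qquad \mathcal G=\xi(\{|\Re s|<\beta\}),\qquad w(\xi(s))=\cos(\pi s/\beta).$$
So $w$ maps $\mathcal G$ conformally onto $\Omega=\mathbb C\setminus(-\infty,-1]$. It sends $t\in\mathcal H^+$ and $\bar t$ to the same point of the cut, on its upper and lower side respectively.

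If $t=\xi(s)$ with $s=\beta-i\tau$, then $\bar t=\xi(2\beta-s)$ and $Y(t)=\eta(s)=\eta(2\beta-s)$. By (3), (10) and the symmetry of $\Psi_2$,
$$\psi_1(\bar t)/\psi_1(t)=G(t). \tag{16}$$

**Zeros and poles.** The function $\Psi_1$ is even, and its zeros and poles are real. To find those in $|\Re s|\le\beta$, it therefore suffices to examine $[0,\beta]$.

By (9), $P(s)P(-s)$ is finite and positive on $[0,\theta]$. By (8) and (9), on $[\theta,\beta]$ it equals $B/A$ times a finite positive function. On that interval $B>0$, because $\epsilon>\beta$, and $A$ can vanish only at its simple zero $s_1=\theta+2\pi-2\delta>\theta$. Thus $\Psi_1$ has no zero in $[0,\beta]$. Its poles there are simple, and they are $\theta$ and, if $s_1\le\beta$, also $s_1$.

Note that $s_1<\beta$ means $\chi=-1$, and $s_1=\beta$ means $d=\pi$. Also $\xi(s_1)=-2c\sin\delta\sin(\delta-\theta)=x_1$, because
$$\mu_1+r_2\mu_2=\frac{m\sin\beta\sin(\delta-\theta)}{\sin\delta},\qquad 1+r_2^2+2\rho r_2=\frac{\sin^2\beta}{\sin^2\delta}.$$
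Finally, (3) gives $x\psi_1(x)\to1$ as $x\to0$. Therefore
$$F(x)=\psi_1(x)\,\frac{w(x)-w(0)}{w'(0)}\left(\frac{w(x)-w(x_1)}{w(0)-w(x_1)}\right)^{-\chi}$$
is holomorphic and zero-free on $\mathcal G$, with $F(0)=1$. Write $F=e^{f\circ w}$, where $f$ is holomorphic on $\Omega$ and $f(w(0))=0$.

**Cauchy's formula.** The function $f$ has continuous boundary values $f_+$ and $f_-$ on the upper and lower sides of $(-\infty,-1)$. We check the two ends of the cut, writing $\zeta=\cos(\pi s/\beta)$.

* As $\Im s\to+\infty$, Lemma 3 gives $F(\xi(s))\sim Ce^{i\nu s}$ for some $C\ne0$ and real $\nu$. So $f(\zeta)=O(\log|\zeta|)$ at infinity.
* At $s=\beta$, the function $F(\xi(s))$ is finite and nonzero if $d=0$, and has a simple pole if $d=\pi$. Since $\zeta+1=2\sin^2\frac{\pi(\beta-s)}{2\beta}$, we get $f(\zeta)=-\frac d{2\pi}\log(\zeta+1)+\text{const}+o(1)$ as $\zeta\to-1$.

By (16), $(f_--f_+)(w(t))$ is a continuous logarithm of $G(t)$. By the second estimate it tends to $id$ at the real point of $\mathcal H$. So it equals $\log G(t)$.

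Apply Cauchy's formula on a keyhole contour around the cut, with the kernel in brackets below. This kernel is $O(|\zeta|^{-2})$, so by the two estimates the large and small circles contribute nothing in the limit. We obtain
$$f(w(x))=\frac1{2\pi i}\int_{-1}^{-\infty}(f_--f_+)(\zeta)\left[\frac1{\zeta-w(x)}-\frac1{\zeta-w(0)}\right]d\zeta .$$
Substituting $\zeta=w(t)$ and exponentiating gives Theorem 1. ∎

## 6. The other theorems of [EFH]

The limits of $g$ at infinity and at the origin ([EFH, Theorems 4 and 6]) are contained in Lemmas 4 and 5. The next result gives Theorems 10, 35 and 20 of [EFH]. Part (ii) also identifies the angular dependence, which [EFH] leaves unspecified. It is that of the driftless harmonic function of Varadhan and Williams [VW].

**Corollary 6.**

* *(i) Almost surely on $\{T=\infty\}$, $|Z(t)|\to\infty$.*
* *(ii) With $Re^{i\varphi}=c(u+ve^{i\beta})$, uniformly in $\varphi\in[0,\beta]$,*
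$$g(u,v)\sim\frac{2C_1}{\Gamma(\alpha+1)}\Big(\frac R2\Big)^{\alpha}\sin(\delta-\alpha\varphi)\qquad(R\to0).$$
* *(iii) $1-g$ has the form $f_1(u)f_2(v)$ if and only if $r_1r_2=1$. In that case $1-g=e^{x_1(u+r_2v)}$.*

*Proof.* (i) By (15) with $n=0$, we have $g\le\mathbb P[D(1)\ge-V(0)]<1$ everywhere. Since $g$ is continuous and $g(Z(t))\to1$ on $\{T=\infty\}$, the process eventually leaves every compact set.

(ii) Move the contour in (14) upwards by setting $s=\varphi+z+i\log(2/R)$, with $z\in U(-\pi,\pi)$. Then $R\cos(s-\varphi)=e^{-iz}+R^2e^{iz}/4$. By (11) and dominated convergence, uniformly in $\varphi$,
$$(2/R)^\alpha g\ \to\ \frac{C_1}\pi\,\Im\Big(e^{i(\alpha\varphi-\delta)}\int_{U(-\pi,\pi)}\exp(e^{-iz}+i\alpha z)\,dz\Big).$$
With $\zeta=e^{-iz}$, Hankel's formula for $1/\Gamma$ shows that the integral equals $-2\pi/\Gamma(\alpha+1)$. The limit is positive because $\delta-\alpha\varphi\in[\pi-\epsilon,\delta]$.

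(iii) We have $x_1<0$ and $K(x_1,r_2x_1)=0$. So if $r_1r_2=1$, Lemma 5 applies to $1-e^{x_1(u+r_2v)}$.

Conversely, suppose $1-g=f_1f_2$. Neither factor vanishes, since $g<1$. Lemma 4(b) gives $r_2f_1'/f_1=f_2'(0)/f_2(0)$. Hence $g(u,0)=1-e^{-pu}$ for some $p>0$, and (ii) forces $\alpha=1$. ∎

**Remark.** Theorem 2 holds for all real $r_1,r_2$ with $\alpha>0$. Sections 2–4 use the assumptions on $r_1,r_2$ only through $0<\lambda<\pi$ and in showing that $Z$ is unbounded on $\{T=\infty\}$. For the latter, note that $V-D$ is monotone for any $r_1,r_2$. A bounded $Z$ would therefore bound the increments $D(n+1)-D(n)$ on one side, which has probability zero.

## References

* [An] S. Andres, Pathwise differentiability for SDEs in a convex polyhedron with oblique reflection, *Ann. Inst. H. Poincaré Probab. Statist.* 45 (2009).
* [EFH] P. A. Ernst, S. Franceschi, D. Huang, Escape and absorption probabilities for obliquely reflected Brownian motion in a quadrant, *Stochastic Process. Appl.* 142 (2021); arXiv:2101.01246.
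* [FF] J. Flin, S. Franceschi, Reflected Brownian motion in a wedge: sum-of-exponential absorption probability at the vertex and differential properties, *ALEA* 21 (2024), 1195–1214.
* [FK] S. Franceschi, I. Kourkova, Asymptotic expansion of stationary distribution for reflected Brownian motion in the quarter plane via analytic approach, *Stochastic Systems* 7 (2017).
* [Fr] S. Franceschi, How to study reflected Brownian motion in a quadrant via kernel functional equations? A short survey, arXiv:2606.06187 (2026).
* [FR] S. Franceschi, K. Raschel, Integral expression for the stationary distribution of reflected Brownian motion in a wedge, *Bernoulli* 25 (2019), 3673–3713.
* [GR] I. S. Gradshteyn, I. M. Ryzhik, *Table of Integrals, Series, and Products*, Academic Press.
* [Ha] J. M. Harrison, Reflected Brownian motion in the quarter plane: an equivalence based on time reversal, *Stochastic Process. Appl.* 150 (2022).
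* [Ma] G. D. Malyuzhinets, Excitation, reflection and emission of surface waves from a wedge with given face impedances, *Soviet Phys. Dokl.* 3 (1958).
* [NAA] M. A. Nethercote, R. C. Assier, I. D. Abrahams, Analytical methods for perfect wedge diffraction: a review, arXiv:1905.10562.
* [Ru] S. N. M. Ruijsenaars, First order analytic difference equations and integrable quantum systems, *J. Math. Phys.* 38 (1997).
* [TW] L. M. Taylor, R. J. Williams, Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant, *Probab. Theory Related Fields* 96 (1993).
* [VW] S. R. S. Varadhan, R. J. Williams, Brownian motion in a wedge with oblique reflection, *Comm. Pure Appl. Math.* 38 (1985).
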